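\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\F{\mathbb{F}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\GU{\mathrm{GU}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\tr{\mathrm{tr}}
\def\la{\lambda}
\def\om{\omega}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\fs{\mathfrak{s}}
\def\fr{\mathfrak{r}}
\def\fg{\mathfrak{g}}
\def\fu{\mathfrak{u}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Braid groups inside non-semisimple Hecke algebras]
{Image of the braid groups inside the non-semisimple finite Hecke and
Temperley-Lieb algebras}
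\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the image of the braid group in every simple module of the Hecke
algebra of type $A$ over a finite field, and in its largest semisimple
quotient. The algebra need not be semisimple. The number of strands is
arbitrary, and only three pairs (characteristic, order of the parameter) are
left out. For the Temperley-Lieb algebra, and a parameter whose order is not
$1,2,3,4,6$ or $10$, we obtain the image inside the whole algebra, radical
included.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k=\overline{\F}_p$, and let $\alpha\in k^\times$ have order
$e$. The Hecke algebra $H_n(\alpha)$ is obtained from the group algebra of the
braid group $B_n$ by imposing $(\sigma_i+1)(\sigma_i-\alpha)=0$ on the Artin
generators. Its Temperley-Lieb quotient $TL_n(\alpha)$ is obtained by killing
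$1+\sigma_1+\sigma_2+\sigma_1\sigma_2+\sigma_2\sigma_1+\sigma_2\sigma_1\sigma_2$.
Motivated by inverse Galois theory, Strambach and V\"olklein \cite{SV} asked
which finite groups arise as images of $B_n$ in the representations of
$H_n(\alpha)$. For $\alpha=1$ this algebra is the group algebra of the symmetric
group, so we assume throughout that $\alpha\neq1$, and that $n\geq3$.

Brunat and Marin \cite{BM} answered the question for $TL_n(\alpha)$ under the
conditions
$$
e>n\quad\text{and}\quad e\notin\{2,3,4,5,6,10\}.
$$
The first one says that $H_n(\alpha)$ is semisimple. Under the same conditions,
Brunat, Magaard and Marin \cite{BMM} treated $H_n(\alpha)$, and Esterle \cite{Es}
extended their work to the other classical types. Over the complex numbers, the
closure of the image is known for generic parameters \cite{Mar} and for the
unitary Jones-Wenzl representations \cite{FLW}. The proofs of \cite{BM,BMM}
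go by induction on $n$ through the semisimple branching rule, and for a given
$\alpha$ they reach only finitely many $n$. The non-semisimple case is raised as
an open problem in \cite{BMM}.

Here we remove the first condition and almost all of the second. Put
$$
K=\F_p(\alpha),\qquad F=\F_p(\alpha+\alpha^{-1}),\qquad \beta=-\alpha .
$$
Let $V$ be a simple $H_n(\alpha)$-module over $k$, of dimension $N\geq2$. We write
$s_i$ for the action of $-\sigma_i$, so that $(s_i-1)(s_i-\beta)=0$. Let
$\Gamma(V)\subset\GL(V)$ be the image of the commutator subgroup $B_n'$. Together
with $\sigma_1$, it generates the image of $B_n$. Let $V^\#$ be the dual space,
with $s_i$ acting as $\beta\,{}^ts_i^{-1}$. This is again a simple
$H_n(\alpha)$-module. By Lemma~\ref{forms} below, $\Gamma(V)$ lies in the following
classical group $\Sigma(V)$.
\begin{itemize}
\item If $V\not\simeq V^\#$, then $\Sigma(V)$ is $\SL_N(F)$ when $K=F$, and the
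special unitary group $\SU_N(F)\subset\SL_N(K)$ when $K\neq F$.
\item If $V\simeq V^\#$, then $\Gamma(V)$ can be written over $F$ and preserves a
bilinear form. If $N=2$, or if $p$ is odd and this form is alternating, then
$\Sigma(V)=\Sp_N(F)$. Otherwise $\Sigma(V)$ is the group $\Omega_N(F)$ of an
invariant quadratic form. For $\alpha\neq-1$, this form has minus type if
$K\neq F$ and $N\equiv2\pmod 4$, and plus type otherwise.
\end{itemize}

Two families of modules have a smaller image. The first comes from the reduced
Burau module. It has a basis $a_1,\dots,a_{n-1}$, and $s_i(v)=v+f_i(v)a_i$ with
\begin{equation}\label{burau}
f_i(a_i)=\beta-1,\quad f_i(a_{i+1})=1,\quad f_{i+1}(a_i)=\alpha,\quad
f_i(a_j)=0\ \text{ for }|i-j|\geq2 .
\end{equation}
Let $W$ be its simple quotient. The dimension $m$ of $W$ is $n-2$ if $e$ divides
$n$, and $n-1$ otherwise. For $\alpha=-1$ the $s_i$ lie in a symplectic group
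$\Sp(W)$. We say that $V$ is \emph{derived} if
\begin{itemize}
\item $\alpha\neq-1$ and $V=\Lambda^rW$ with $2\leq r\leq m-2$, where $s_i$ acts as
$\Lambda^rs_i$, or
\item $\alpha=-1$ and $V$ is the simple $\Sp(W)$-module $L(\om_r)$ of fundamental
highest weight $\om_r$, with $2\leq r\leq m/2$.
\end{itemize}

For the second family, recall that $V$ is \emph{calibrated} if all the
Jucys-Murphy braids $\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1}$ act
semisimply. We say that $V$ is \emph{exceptional} if $e\in\{3,4,6\}$ and $V$ is
calibrated, or if $e=10$ and $N=2$. The images in these modules are already
understood, although our proofs do not use this. Indeed, the calibrated modules
are the reductions of Wenzl's unitary modules (see \cite{We,Kl,Ru,BNS1,BNS2}). For
$e=3$ they have dimension $1$, so no exceptional module exists. In the other cases
the complex representation has finite image (see \cite{BW,GJ,FLW,FRW,Ro}). As $p$
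is odd and prime to $e$, reduction modulo $p$ is injective on this finite group.

We say that $V$ is \emph{basic} if it is neither derived nor exceptional. Our main
result is the following.

\begin{theor}\label{main}
Assume $|F|\geq4$, that is, $(p,e)\notin\{(2,3),(3,2),(3,4)\}$. Let $n\geq3$ be
arbitrary.
\begin{enumerate}
\item If $V$ is basic, then $\Gamma(V)=\Sigma(V)$.
\item If $V$ is derived and not exceptional, then $\Gamma(V)$ is the image in
$\GL(V)$ of $\Sigma(W)$. The latter group is $\SL_m(F)$ or $\SU_m(F)$ if
$\alpha\neq-1$, and $\Sp_m(\F_p)$ if $\alpha=-1$.
\item The image of $B_n'$ in $H_n(\alpha)/\mathrm{rad}\,H_n(\alpha)$ is naturally
isomorphic to
$$
\Gamma_{\mathrm{exc}}\times\prod_V\Sigma(V).
$$
Here $V$ runs over the basic modules up to $V\leftrightarrow V^\#$, and
$\Gamma_{\mathrm{exc}}$ is the image of $B_n'$ in the sum of the exceptional modules.
\end{enumerate}
\end{theor}

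In particular, every parameter is covered when $p\geq5$. For the Temperley-Lieb
algebra we can also take the radical into account. Consider $TL_n(\alpha)$ as a
$K$-algebra. If $K=F$, let $\cU$ be its group of units. If $K\neq F$, the algebra
has an anti-involution $*$ with $\sigma_i^*=\sigma_i^{-1}$ and
$\alpha^*=\alpha^{-1}$, and we let $\cU=\{u\mid u^*u=1\}$.

\begin{theor}\label{TL}
Let $n\geq5$ and $e\notin\{2,3,4,6,10\}$. Then the image of $B_n'$ in
$TL_n(\alpha)^\times$ is the largest perfect subgroup of $\cU$.
\end{theor}

For $e>n$ this is the main theorem of \cite{BM}.

Our method uses no induction on $n$, and, unlike \cite{BMM}, it does not depend on
the classification of finite simple groups. Section~\ref{prelim} collects some
general facts. In Section~\ref{proofs} we deduce both theorems from the following
statement on linear groups, which is proved in Section~\ref{linear}.

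For subgroups $G,S$ of $\GL(V)$ and $j\geq1$, we say that $G$ is \emph{$j$-dense}
for $S$ if the following holds for every $y\in\End(V)$: a homogeneous polynomial of
degree $j$ on $\End(V)$ which vanishes on the $G$-conjugates of $y$ also vanishes on
its $S$-conjugates.

\begin{theor}\label{quad}
Let $F\subset k$ be a finite field with $|F|\geq4$. Let $\Sigma\subset\GL(V)$ be one
of the groups $\SL_N(F)$ $(N\geq2)$, $\SU_N(F)$ $(N\geq3)$, $\Sp_N(F)$ $(N\geq4$, $p$
odd$)$ or $\Omega_N(F)$ $($of any type, $N\geq9$, $N$ even if $p=2)$, in its natural
representation. Let $S$ be the corresponding connected algebraic group $\SL(V)$,
$\Sp(V)$ or $\SO(V)$. Let $\Gamma\leq\Sigma$ be normalized by a group
$G\leq k^\times S$, and assume that
\begin{enumerate}
\item $\Gamma$ contains $1+Fx$ for some $x\neq0$ with $x^2=0$;
\item $G$ is $2$-dense for $S$, or $p\geq5$ and $G$ is $1$-dense for $S$.
\end{enumerate}
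Then $\Gamma=\Sigma$.
\end{theor}

Two ideas are borrowed. The identification of $S$ from the two eigenvalues of $s_i$
is modelled on the treatment of compact groups by Freedman, Larsen and Wang
\cite{FLW}. The use of quadratic elements of minimal rank in the proof of
Theorem~\ref{quad} comes from Thompson's work on quadratic pairs \cite{Th}.

\begin{remark}
The hypothesis $|F|\geq4$ cannot be dropped from Theorem~\ref{main}, as one sees by
reducing the complex representations with $e=6$. Modulo $2$, those of \cite{GJ} give
composition factors $\mathrm{PSp}_{2g}(\F_3)$ for $(p,e)=(2,3)$. Modulo $3$, the
representation $[3,2,1]$ gives a basic module of dimension $16$ for $(p,e)=(3,2)$.
By \cite{Ro} its image is a quotient of a finite subgroup of
$\GL_{16}(\mathbb{Q}(\sqrt{-3}))$, so its order is prime to $1093$, unlike that of
$\Sigma(V)$. We do not know whether the theorem holds for $(p,e)=(3,4)$.

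Two other points are left open. We do not describe the part of the image lying over
the radical of the full Hecke algebra. And when $p$ is odd and $V\simeq V^\#$, we
give no combinatorial rule for the symmetry of the invariant form (see \cite{BMM}
for $e>n$), nor for its type when $\alpha=-1$.
\end{remark}

\section{Preliminary results}\label{prelim}

In Sections~\ref{prelim} and~\ref{proofs}, $V$ is a simple module of dimension
$N\geq2$, $G=\langle s_1,\dots,s_{n-1}\rangle$ and $\Gamma=\Gamma(V)=G'$. The module
$V$ can be written over $K$ \cite{Mat}, and $N\leq3$ if $n\leq4$. The group $B_n'$ is
perfect for $n\geq5$ \cite{GoL}.

The pairs $(\sigma_i,\sigma_{i+1})$ are conjugate in $B_n$, and so are the pairs
$(\sigma_i,\sigma_j)$ with $|i-j|\geq2$. Hence, in a non-abelian quotient of $B_n$,
the images of $\sigma_i$ and $\sigma_{i+1}$ do not commute. If $n\geq5$, it follows
that the image of $\sigma_3$ differs from those of $\sigma_1^{\pm1}$, since these
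commute with $\sigma_4$.

\begin{lemma}\label{prim}
The group $G$ is primitive and $\Gamma$ is irreducible. The twist of $V$ by a
non-trivial character of $B_n$ is not an $H_n(\alpha)$-module.
\end{lemma}

\begin{proof}
Suppose that $G$ permutes the summands of a decomposition of $V$, and that $s_i$ moves
the summand containing $v\neq0$. Then $s_i^2v=(1+\beta)s_iv-\beta v$ lies in a single
summand, so $\beta=-1$, which is excluded. Thus $G$ is primitive. As $G/\Gamma$ is
cyclic, $\Gamma$ is irreducible by Clifford theory. Finally, the spectrum
$\{1,\beta\}$ of $s_1$ is not stable under multiplication by a scalar $c\neq1$, because
$\beta\neq-1$.
\end{proof}

\begin{lemma}\label{forms}
The group $\Sigma(V)$ is well defined, has the type stated in the introduction, and
contains $\Gamma$. If $\alpha=-1$ then $V\simeq V^\#$.
\end{lemma}

\begin{proof}
Assume first that $K\neq F$ or $\alpha=-1$. The Hecke algebra over $K$ then has an
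anti-involution $*$ with $\sigma_i^*=\sigma_i^{-1}$ and $\alpha^*=\alpha^{-1}$. For
$\la\vdash n$, let $m_\la$ be the sum of the standard basis of the parabolic subalgebra
of type $\la$. Up to a scalar, it is the only element of this subalgebra on which the
generators act by $\alpha$, so $m_\la^*$ is a multiple of $m_\la$. A simple module is
determined by the set of $m_\la$ which do not annihilate it, because its label is the
most dominant such $\la$ (\cite{Mat}, Chapters 2 and 3). Hence $V$ is isomorphic to its
dual with respect to $*$. For $\alpha=-1$ this says $V\simeq V^\#$. For $K\neq F$ it
implies that $G$ is conjugate into $\GU_N(F)$, by \cite{BM}, Lemma 2.4. As
$\Gamma\subset\SL(V)$, the case $V\not\simeq V^\#$ is settled.

Now let $V\simeq V^\#$. There is a non-degenerate bilinear form with
$\langle s_iu,s_iv\rangle=\beta\langle u,v\rangle$, and it is symmetric or
skew-symmetric by Schur's lemma. By the previous paragraph, the traces on $\Gamma$ lie
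in $F$. So $\Gamma$ can be written over $F$, and so can the form, after rescaling. If
$N=2$ we are done. Let $N>2$. If $\alpha\neq-1$, the two eigenspaces of $s_i$ are
totally isotropic, so $N$ is even and $n\geq5$. We also have $n\geq5$ if $\alpha=-1$,
since the simple $H_4(-1)$-modules have dimensions $1$ and $2$. Thus $\Gamma$ is
perfect, which gives $\Gamma\subset\Sigma(V)$ for odd $p$.

Let $p=2$. There is a unique quadratic form $Q_i$ with polarization
$\langle\,,\rangle$ which vanishes on both eigenspaces of $s_i$, and $s_i$ multiplies
it by $\beta$. If $|i-j|\geq2$, the function $Q_i-Q_j$ is additive and vanishes on the
common eigenspaces of $s_i$ and $s_j$, so it is zero. As $n\geq5$, all the $Q_i$
coincide. This quadratic form is the only $\Gamma$-invariant one with the given
polarization, so it is defined over $F$, and $\Gamma\subset\Omega_N(F)$.

It remains to find the type when $\alpha\neq-1$. The eigenspaces of $s_1$ are
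complementary totally singular subspaces. If $K=F$ they are defined over $F$, and the
type is plus. Otherwise let $\Phi$ be the Frobenius map of the $F$-structure of $V$.
It commutes with $\Gamma$, so $\Phi s_1\Phi^{-1}=cs_1$ for a scalar $c$. The left-hand
side has eigenvalues $1,\beta^{-1}$. Hence $c=\beta^{-1}$, and $\Phi$ exchanges the two
eigenspaces. They lie in the same family of maximal singular subspaces exactly when
$N/2$ is even, and the type is plus exactly when $\Phi$ preserves the two families.
\end{proof}

For $p=2$, the arXiv version of \cite{BMM} attaches symplectic groups to the
self-conjugate partitions. The lemma shows that they must be replaced by orthogonal
groups when $n\geq5$.

\begin{lemma}\label{JM}
If $\alpha\neq-1$ and $V$ is not calibrated, then the unipotent part of some
Jucys-Murphy braid acts as $1+x$ with $x\neq0$ and $x^2=0$. It belongs to $\Gamma$.
\end{lemma}

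\begin{proof}
Put $X_1=1$ and $X_{j+1}=\alpha^{-1}\sigma_jX_j\sigma_j$, acting on $V$. These operators
commute. Choose $j$ such that $X=X_j$ is semisimple and $Y=X_{j+1}$ is not, and let $y$
be the nilpotent part of $Y$. The usual intertwiner $\phi=\sigma_jX-X\sigma_j$ satisfies
$$
\phi X=Y\phi,\qquad \phi^2=(\alpha X-Y)(\alpha Y-X).
$$
The first relation gives $y\phi=0$. On the subspace where $X=a$ and $Y=b+y$, with
$a,b\in k^\times$, we thus have $y(\alpha a-b-y)(\alpha b-a+\alpha y)=0$. As
$\alpha^2\neq1$, at most one of $\alpha a-b$ and $\alpha b-a$ is zero. So $y^2=0$. The
unipotent part of $Y$ is a $p$-element of $G$, and $G/\Gamma$ has order prime to $p$,
being generated by $s_1$.
\end{proof}

We shall use two classical results. The first is Dickson's theorem (see \cite{Su},
Chapter 3, \S6). Let $H$ be a finite irreducible subgroup of $\GL_2(k)$, with image
$\bar H$ in $\PGL_2(k)$. Then one of the following holds:
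\begin{itemize}
\item $H$ is imprimitive;
\item $p$ is odd and $\bar H$ is $\mathfrak{A}_4$, $\mathfrak{S}_4$ or, with $p\neq5$,
$\mathfrak{A}_5$;
\item up to conjugacy, $\bar H$ is $\PSL_2(E)$ or $\PGL_2(E)$ for a finite field $E$
with $|E|\geq4$, and then $H'=\SL_2(E)$.
\end{itemize}
In the first two cases the Sylow $p$-subgroups have order at most $3$.

The second is Hall's form of Goursat's lemma. Finitely many surjections from a group
onto non-abelian finite simple groups are jointly surjective, provided that their
kernels are pairwise distinct.

\section{Proofs of Theorem~\ref{main} and of Theorem~\ref{TL}}\label{proofs}

In this section $|F|\geq4$, and Theorem~\ref{quad} is taken for granted. Let $d$ be the
order of $\beta$. Note that $p\geq5$ and $F=\F_p$ if $e\in\{2,3,4,6\}$, and that
$d\geq5$ if $p\leq3$.

If $\alpha\neq-1$ and $t\in k^\times$, let $\mu_i(t)$ act as $1$ on $\ker(s_i-1)$ and as
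$t$ on $\ker(s_i-\beta)$. If $\alpha=-1$, write $s_i=1+x_i$ and put $\mu_i(t)=1+tx_i$ for
$t\in k$. These one-parameter groups generate a closed connected subgroup of $\GL(V)$
containing $G$. It is irreducible, hence reductive with scalar centre. Let $S$ be its
commutator subgroup, so that $G\subset k^\times S$.

\begin{lemma}\label{dense}
The group $G$ is $1$-dense for $S$. It is $2$-dense if $d\geq5$.
\end{lemma}

\begin{proof}
Let $f$ have degree $j$ and vanish on the $G$-conjugates of $y$. Take
$g=\mu_{i_1}(t_1)\cdots\mu_{i_l}(t_l)$. If $\alpha\neq-1$, then $f(gyg^{-1})$ is a Laurent
polynomial with exponents in $[-j,j]$ in each variable. It vanishes when all the
variables are powers of $\beta$, so it is zero if $d>2j$. We always have $d\geq3$ in this
case. If $\alpha=-1$ and $j=1$, it has degree at most $2$ in each variable and vanishes
on $\F_p^l$, so it is zero.
\end{proof}

The next proposition is proved in \S\ref{semi} and \S\ref{unip}.

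\begin{prop}\label{alg}
If $V$ is basic, then $\Sigma(V)$ is one of the groups of Theorem~\ref{quad}, and $S$ is
the corresponding algebraic group.
\end{prop}

The module $V$ is a tensor product of modules for the simple factors of $S$. The group
$\mu_1$ acts non-scalarly on only one tensor factor. Indeed, it would otherwise have three
weights if $\alpha\neq-1$, and a Jordan block of size at least $3$ if $\alpha=-1$. The
$\mu_i$ are conjugate under $G$, so this factor does not depend on $i$. Thus $S$ is
simple. Let $\la$ be the highest weight of $V$. We number roots and weights as in
Bourbaki.

\subsection{The algebraic group when $\alpha\neq-1$}\label{semi}

We may assume that the coweight $\mu$ defined by $\mu_1$ in the adjoint group is dominant.
The weights of $\mu_1$ on $V$ are $0$ and $1$, so $\langle\la-w_0\la,\mu\rangle=1$. This
equation involves only the root system. Its solutions are listed in \cite{Se}, \S3 (see
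also \cite{De}, 1.3.9). The weight $\la$ is minuscule, and one of the following holds.
\begin{itemize}
\item[(a)] $S$ is $\SL(V)$, $\Sp(V)$, or $\SO(V)$ with $N\geq10$ even.
\item[(b)] $S$ is the image of $\SL(U)$ on $V=\Lambda^rU$, with $2\leq r\leq\dim U-2$, and
$\mu_1$ comes from a cocharacter with weights $(1,0,\dots,0)$ on $U$.
\item[(c)] $V$ is a spin or half-spin module for a quadratic space $U$ with
$\dim U\geq7$, and $\mu$ has weights $(1,-1,0,\dots,0)$ on $U$.
\end{itemize}
By triality, (c) includes every solution of type $D_4$.

In case (a), if $V\simeq V^\#$, then $\mu_i(t)$ multiplies the forms of Lemma~\ref{forms}
by $t$, so $S$ preserves them. Conversely, if $S$ preserves a non-zero bilinear form, then
$V^\#$ is a twist of $V$, and $V\simeq V^\#$ by Lemma~\ref{prim}. So the proposition holds
in case (a). We show that $V$ is derived in case (b) and exceptional in case (c).

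In both cases $n\geq5$. Lift $\mu_i$ to a cocharacter on $U$ with the stated weights, and
let $r_i$ be its value at $\beta$. The $r_i$ satisfy the relations of $B_n$ up to scalars.
Any two of them fix a common non-zero vector, so the relations hold exactly. Since
$\beta^2\neq1$, a subspace stable under the $r_i$ is stable under the cocharacters, hence
under $\SL(U)$, respectively $\SO(U)$.

In case (b), write $r_i=1+y_i$ with $y_i(v)=f_i(v)a_i$ and $f_i(a_i)=\beta-1$. For
$|i-j|\geq2$, the pseudo-reflections $r_i$ and $r_j$ are distinct and commute, so
$f_i(a_j)=0$. The braid relation reads
$$
\bigl(f_i(a_{i+1})f_{i+1}(a_i)+\beta\bigr)(y_i-y_{i+1})=0 .
$$
After rescaling the $a_i$ we obtain \eqref{burau}. Hence $U\simeq W$, and $V$ is derived.

In case (c), let $a_i,b_i$ be eigenvectors of $r_i$ for $\beta,\beta^{-1}$, with
$\langle a_i,b_i\rangle=1$. They are singular and span a hyperbolic plane $P_i$, and
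$$
r_i(v)=v+(\beta-1)\langle v,b_i\rangle a_i+(\beta^{-1}-1)\langle v,a_i\rangle b_i .
$$
The map $r_3$ stabilizes the lines $ka_1$ and $kb_1$. So either it fixes $a_1$ and $b_1$,
or $r_3=r_1^{\pm1}$, which is impossible. Thus $P_i\perp P_j$ for $|i-j|\geq2$. Also
$P_1\neq P_2$, since $r_1$ and $r_2$ do not commute.

Suppose $P_1\cap P_2=0$. As $r_1r_2$ conjugates $r_1$ to $r_2$, the vectors $r_2a_1$ and
$r_1^{-1}a_2$ are proportional. Comparing the coefficients of $b_2$ gives
$\langle a_1,a_2\rangle=0$. Then the $a_i$ span a totally singular subspace stable under
all the $r_i$, a contradiction.

Hence $P_i\cap P_{i+1}$ is a line $kc_i$ for $1\leq i\leq n-2$. Since $c_1\in P_1$ and
$c_2\in P_3$, these two vectors form an orthogonal basis of $P_2$. This forces $p\neq2$.
The element $r_1r_2r_3$ maps $(P_1,P_2)$ to $(P_2,P_3)$, hence $kc_1$ to $kc_2$. Now $r_3$
fixes $c_1$ and $r_1$ fixes $c_2$. So $r_2$ maps $kc_1$ to $kc_2$, and by orthogonality it
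exchanges these lines. Its trace $\beta+\beta^{-1}$ on $P_2$ is therefore zero, and $e=4$.

Choose non-zero vectors $c_0\in P_1\cap c_1^\perp$ and
$c_{n-1}\in P_{n-1}\cap c_{n-2}^\perp$. The non-singular lines $kc_0,\dots,kc_{n-1}$ are
pairwise orthogonal. The map $r_i$ exchanges $kc_{i-1}$ and $kc_i$, is trivial on
$P_i^\perp$, and has square $-1$ on $P_i$. So the pure braid group acts on $U$ by sign
changes, and its image in $\PGL(V)$ is a $2$-group. The Jucys-Murphy braids are pure and
$p$ is odd, so $V$ is calibrated. Thus $V$ is exceptional.

\subsection{The algebraic group when $\alpha=-1$}\label{unip}

Here $p\geq5$ and $x_i^2=0$. The braid relation says that
$$
z=x_1+x_1x_2x_1=x_2+x_2x_1x_2 ,
$$
and $z=0$ is the defining relation of $TL_n(-1)$.

Assume first that $z=0$ on $V$. By A'Campo \cite{AC}, the $s_i$ generate $\Sp_m(\F_p)$ on
$W$. On $\Lambda^rW$, the operator $x_i$ is contraction with $f_i$ followed by exterior
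multiplication by $a_i$. The anticommutation rules give $x_i^2=0$ and
$x_1x_2x_1=f_1(a_2)f_2(a_1)x_1=-x_1$. So the subquotients $L(\om_r)$, for
$0\leq r\leq m/2$ and with $\om_0=0$, are $TL_n(-1)$-modules. They are simple and pairwise
non-isomorphic, by Steinberg's restriction theorem. The algebra $TL_n(-1)$ has exactly
$\lfloor(n-1)/2\rfloor+1=m/2+1$ simple modules (\cite{GrL}, \S6), so there are no others.
Thus $V$ is derived, or $V=W$ and $S=\Sp(W)$.

Assume now that $z\neq0$. For $i=1,2$ we have $zx_i=x_iz=0$. The elements $x_i'=x_i-z$ are
non-zero, have square zero, and satisfy $x_1'x_2'x_1'=-x_1'$ and $x_2'x_1'x_2'=-x_2'$. So
they generate an algebra of $2\times2$ matrices. Accordingly
$V=V_1\oplus V_0\oplus V_{-1}$, where the groups $1+kx_i'$ generate a group $\SL_2(k)$
whose diagonal cocharacter $h$ has weight $j$ on $V_j$, and $z$ vanishes on $V_{\pm1}$.
This $\SL_2(k)$ is the commutator subgroup of $\langle\mu_1,\mu_2\rangle$. Hence it lies in
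$S$, and so does $1+kz$.

We may assume that $h$ is dominant, so $\langle\la,h\rangle=1$. Let $\gamma$ be the highest
root. As $h$ is a non-zero dominant element of the coroot lattice, we have
$h\geq\gamma^\vee$, and so $\langle\la,\gamma^\vee\rangle=1$. Since $V$ is self-dual, the
possibilities are as follows (compare \cite{PS}).
\begin{itemize}
\item[(a)] $S$ is $\Sp(V)$, or $\SO(V)$ with $N=7$ or $N\geq9$.
\item[(b)] $(S,\la)$ is $(A_{2r-1},\om_r)$ or $(C_l,\om_r)$ with $r\geq2$, or
$(E_7,\om_7)$, $(F_4,\om_4)$, $(G_2,\om_1)$.
\item[(c)] $V$ is a spin or half-spin module for a quadratic space $U$ with $\dim U\geq7$.
\end{itemize}
If $S=\SO(V)$, then $x_1'$ and $z$ both have rank at least $2$. So the image of $x_1$ is
totally isotropic of dimension at least $4$, and $N\neq7$. It remains to exclude (b) and
(c). Note that $1+z$ is a non-trivial unipotent element of the Levi subgroup $C_S(h)$, and
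that it acts trivially on $V_1$.

In case (b), the expression of $\la$ in terms of simple roots shows that $h=\gamma^\vee$ is
the only dominant solution of $\langle\la,h\rangle=1$ in the coroot lattice. The Dynkin
diagram of $C_S(h)$ is then connected and contains the node of $\la$. So no non-trivial
unipotent element of $C_S(h)$ is trivial on $V_1$, a contradiction.

In case (c), the solutions are $2\om_1^\vee$ (up to triality) and $\gamma^\vee$. The first
gives $V_0=0$, hence $z=0$. So $h=\gamma^\vee$, and $x_1',x_2'$ are root vectors for the
roots $\pm\gamma$. The group $1+kz$ lies in the factor $\SL_2$ of $C_S(h)$ attached to the
first node, because the other simple factor acts non-trivially on $V_1$. (In type $D_4$,
two factors $\SL_2$ act trivially on $V_1$, and $V_0$ is the tensor product of their
natural modules. As $z^2=0$, the group $1+kz$ lies in one of them, and we choose $U$
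accordingly.)

Let $r_i\in\SO(U)$ be the unipotent lift of $s_i$. Our two groups $\SL_2$ act on a
non-degenerate subspace $k^2\otimes k^2$ of $U$, and trivially on its orthogonal. On this
subspace $r_1=u_1\otimes u$ and $r_2=u_2\otimes u$, where $u_1,u_2,u$ are transvections and
$u_1,u_2$ have distinct fixed lines. So the image of $(r_i-1)^2$ is a line $ka_i$, and
$ka_1+ka_2=k^2\otimes\ker(u-1)$ is totally singular and stable under $r_1$ and $r_2$. For
$|i-j|\geq2$, the unipotent map $r_j$ stabilizes $ka_i$ and hence fixes $a_i$, which gives
$a_i\perp a_j$. Thus the $a_i$ span a totally singular subspace stable under the $r_i$. It
is stable under the lifts $\exp(t\log r_i)$ of the $\mu_i(t)$, hence under $\SO(U)$. This
contradiction completes the proof of Proposition~\ref{alg}.

\subsection{Quadratic elements}

\begin{prop}\label{seed}
If $V$ is not exceptional, then $\Gamma$ contains $1+Fx$ for some $x\neq0$ with $x^2=0$.
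\end{prop}

\begin{proof}
If $e\in\{3,4,6\}$, this is Lemma~\ref{JM}, since $F=\F_p$. If $e=2$, the commutator
subgroup of $\langle s_1,s_2\rangle$ is a group $\SL_2(\F_p)$, which contains
$1+\F_p(x_1-z)$ in the notation of \S\ref{unip}.

Let $e\notin\{2,3,4,6,10\}$. Then $H_3(\alpha)$ is semisimple, and its $2$-dimensional
simple module occurs in $V$, as $s_1\neq s_2$. We apply Dickson's theorem to this module.
It is primitive by Lemma~\ref{prim}, and $s_1$ has projective order $d$, with $d\geq6$ if
$p$ is odd. So $B_3'$ acts on it as $\SL_2(E)$, where $E$ contains
$\tr(s_1)^2/\det(s_1)=2-\alpha-\alpha^{-1}$. Thus $F\subset E$. Since $B_3'$ acts trivially
on the $1$-dimensional modules, the claim follows.

Let $e=10$. Then $N\geq3$, $n\geq4$, and $H_4(\alpha)$ is semisimple. We have $s_1=s_3$ on
its simple modules of dimension at most $2$, but not on $V$. So $V$ contains the
$3$-dimensional Burau module $W_4$ of $H_4(\alpha)$, or $W_4^\#$. On $W_4$, the $s_i$ are
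pseudo-reflections of order $5$ generating a primitive group. By the theorem of Wagner and
Sere\v{z}kin-Zalesski\u{\i} (\cite{Wa}; see \cite{BM}, Theorem 1.1), this group lies between
$\SL_3(E)$ and $\GL_3(E)$, or between $\SU_3(E)$ and $\GU_3(E)$, for some field $E$. As
$\det s_1=\beta$, we have $F\subset E$. By Dickson's theorem, the corresponding simple group
is not involved in a finite subgroup of $\GL_2(k)$. So the kernel of $B_4'$ on the
$2$-dimensional module still acts on $W_4$ as $\SL_3(E)$ or $\SU_3(E)$. A group of
transvections $1+Fy$ on $W_4$ acts on $W_4^\#$ by $1+ty\mapsto1-t\,{}^ty$, which gives the
claim.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}

Part (i) follows from Theorem~\ref{quad}, by Lemma~\ref{dense} and Propositions~\ref{alg}
and~\ref{seed}. In (ii), the module $W$ is not exceptional, since the exterior powers of a
calibrated module are calibrated. So $W$ is basic and (i) applies. If $\alpha\neq-1$, the
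multiplicities of the eigenvalues of $s_1$ show that $W\not\simeq W^\#$. This proves (ii).

For (iii) we use Goursat's lemma, as in \cite{BM,BMM}. The action of an element of $B_n'$ on
all simple modules is determined by its image in the stated product. So we only have to
prove surjectivity.

Let $V_1,V_2$ be basic, and suppose that the maps from $B_n'$ onto the simple quotients of
$\Sigma(V_1)$ and $\Sigma(V_2)$ have the same kernel. The simple quotients of the groups of
Theorem~\ref{quad} are pairwise non-isomorphic. Their automorphisms are induced by
conjugations, field automorphisms and duality (\cite{GLS}, \S\S2.2 and 2.5). So there is an
automorphism $\tau$ of $k$ such that $V_2$ is projectively equivalent, on $B_n'$, to
$V_1^\tau$ or to its dual. The image of $B_n'$ has trivial centralizer in $\PGL(V_2)$, so the
equivalence holds on $B_n$. The ratio of the eigenvalues of $s_1$ now gives
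$\tau(\alpha)=\alpha^{\pm1}$. Hence $\tau$ is trivial on $K$, or induces the involution of
$K$ over $F$. By unitarity, $V_1^\tau$ is then isomorphic to $V_1$ or to its dual. By
Lemma~\ref{prim}, $V_2$ is isomorphic to $V_1$ or $V_1^\#$.

Thus $B_n'$ maps onto the product of the simple quotients. As the $\Sigma(V)$ are
quasisimple, it maps onto $\prod\Sigma(V)$.

Let $\Delta$ be the kernel of $B_n'\to\Gamma_{\mathrm{exc}}$. Its image in $\prod\Sigma(V)$ is
normal, so it suffices to check that its image in each factor is non-central. For $e=10$,
exceptional modules exist only if $n\leq4$, and this was seen in the proof of
Proposition~\ref{seed}. Let $e\in\{3,4,6\}$ and let $V$ be basic. A suitable power $b$ of a
Jucys-Murphy braid is trivial on all calibrated modules and is non-trivial unipotent on $V$.
Then $[b,B_n']\subset\Delta$. If this group acted on $V$ by scalars, then $g\mapsto[b,g]$
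would be a character of the perfect group $\Gamma(V)$, and $b$ would be scalar. This proves
(iii).

\subsection{The Temperley-Lieb algebra}

We prove Theorem~\ref{TL}. Let $A=TL_n(\alpha)$, over $K$, and let $J$ be its radical. From
now on in this section, $\Gamma$ is the image of $B_n'$ in $A$, and $P$ is the largest perfect
subgroup of $\cU$. We have $\Gamma\subset P$.

Let $L_0,L_1,\dots$ be the simple modules over $k$. Only one of them, say $L_0$, has dimension
$1$, and all $s_i$ act trivially on it. Let $a\neq0$. The character $s_i\mapsto\beta$ of
$H_3(\alpha)$ occurs in every derived module and in no $A$-module, so $L_a$ is basic. If
$L_a^\#$ were an $A$-module, then no character of $H_3(\alpha)$ would occur in $L_a$. The
restriction of $L_a$ to the semisimple algebra $H_4(\alpha)$ would then involve only $[2,2]$,
giving $s_1=s_3$, which is impossible. So $\dim L_a\geq3$, and $\Sigma_a=\Sigma(L_a)$ is
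special linear or special unitary. By Theorem~\ref{main}, $\Gamma$ maps onto
$\Sigma=\prod_{a\neq0}\Sigma_a$ in $A/J$. The perfect group $P$ has the same image.

For $j\geq1$, put $\cU_j=\cU\cap(1+J^j)$ and $\Gamma_j=\Gamma\cap\cU_j$. Let $\fu_j$ be
$J^j/J^{j+1}$ if $K=F$, and the set of its elements with $y^*=-y$ otherwise. It is an
$F$-form of $R_j=(J^j/J^{j+1})\otimes_Kk$. The map $u\mapsto u-1$ embeds $\cU_j/\cU_{j+1}$ in
$\fu_j$. Let $\fg_j$ be the image of $\Gamma_j$. It is an $\F_p\Sigma$-submodule, and
$[\fg_i,\fg_j]\subset\fg_{i+j}$. Write
$$
R_j=\bigoplus_{a,b}\Hom(L_a,L_b)\otimes M^j_{ba},
$$
where $M^j_{ba}$ is spanned by the paths of length $j$ from $a$ to $b$ in the quiver of $A$.
Since $\alpha\neq-1$, the algebra $A$ is quasi-hereditary (\cite{GrL}, \S\S3 and 6). So its
quiver has no loops, that is, $M^1_{aa}=0$.

\begin{lemma}\label{first}
We have $\fg_1=\fu_1$.
\end{lemma}

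\begin{proof}
Let $a\neq0$. For a transvection $g=1+x$ of $\Sigma_a$, the element $g-1$ of $\F_p\Sigma_a$
acts on $L_a\oplus L_a^*$ as $(x,-{}^tx)$, and kills the trivial module. The ring generated by
these elements thus acts as an $F$-algebra, irreducibly on $L_a$ and on $L_a^*$. So, for
$t\in F$, it contains an element which acts as $t$ on the summands of $R_1$ involving $a$, and
as $0$ on the others. It follows that $\fg_1$ is an $F$-subspace. It remains to show that
$k\fg_1=R_1$.

The $\Sigma$-modules $\Hom(L_a,L_b)$, $a\neq b$, are simple and pairwise non-isomorphic. So
$k\fg_1$ is an ideal of $(A/J^2)\otimes k$. If $k\fg_1\neq R_1$, the quotient algebra has a
non-split extension of some $L_a$ by some $L_b$, with $a\neq b$, and $\Gamma$ acts on it
through $\Sigma$. But $H^1(\Sigma,\Hom(L_a,L_b))=0$. If $a,b\neq0$, this follows from the
K\"unneth formula. Otherwise we also use that $\SL_N(F)$ and $\SU_N(F)$ have no first
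cohomology on the natural module or its dual when $N\geq3$ and $|F|\geq4$ \cite{JP}. So the
extension splits over $B_n'$. The splitting is unique, hence stable under $B_n$, a
contradiction.
\end{proof}

\begin{lemma}\label{higher}
For all $j\geq1$, $y\in\fu_j$ and $g\in\Sigma$, we have $gyg^{-1}-y\in\fg_j$.
\end{lemma}

\begin{proof}
Let $\bigoplus\fl_j$ be the Lie algebra generated by $R_1$. By Lemma~\ref{first}, $\fg_j$
contains the $F$-span of the $j$-fold brackets of elements of $\fu_1$, which is
$\fl_j\cap\fu_j$. It is thus enough to prove the following, for each path $\pi$ of length $j$
from $a$ to $b$: the space $\fl_j$ contains $\Hom(L_a,L_b)\otimes\pi$ if $a\neq b$, and
$\mathfrak{sl}(L_a)\otimes\pi$ if $a=b$. This is clear for $j=1$, and we use induction.

Write $\pi=\pi'\eta$, where $\eta$ is an arrow from $a$ to $c\neq a$. Then $\fl_j$ contains
$$
[X\otimes\pi',Y\otimes\eta]=XY\otimes\pi-YX\otimes\eta\pi'
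$$
for all $Y\in\Hom(L_a,L_c)$ and $X\in\Hom(L_c,L_b)$, where $X$ must have trace zero if $c=b$.

If $a\neq b$, the last term is absent. The products $XY$ then span $\Hom(L_a,L_b)$, unless
$c=b=0$. In that case $a\neq0$, and we split off the last arrow of $\pi$ instead of the first.
If $a=b$, then $\Sigma_a$ fixes the last term. So $\fl_j$ contains $(gZg^{-1}-Z)\otimes\pi$ for
all $Z\in\End(L_a)$ and $g\in\Sigma_a$, and these elements span $\mathfrak{sl}(L_a)\otimes\pi$.
For $a=b=0$ there is nothing to prove.
\end{proof}

We know that $P=\Gamma(P\cap\cU_1)$. Suppose that $P=\Gamma(P\cap\cU_j)$. Modulo $\cU_{j+1}$, the
group $P\cap\cU_j$ is abelian, and it normalizes $\Gamma$ by Lemma~\ref{higher}. As $P$ is
perfect, we get $P=\Gamma(P\cap\cU_{j+1})$. Since $J$ is nilpotent, $P=\Gamma$. This proves
Theorem~\ref{TL}.

\section{Proof of Theorem~\ref{quad}}\label{linear}

This section does not use Section~\ref{proofs}. With the notation of Theorem~\ref{quad}, put
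$$
\cN=\{x\in\End(V)\mid x^2=0,\ 1+Fx\subset\Gamma\}.
$$
This set is non-zero, and it is stable under conjugation by $G$ and by $\Gamma$.

\begin{lemma}\label{key}
Let $x$ be a non-zero element of $\cN$ of minimal rank, and let $y\in\cN$. If $xy$ is not
nilpotent, then $xyx\in\cN$.
\end{lemma}

\begin{proof}
The element $\theta=xy+yx$ commutes with $x$ and $y$, is not nilpotent, and satisfies
$\theta x=xyx$. Let $V=V_0\oplus V_1\oplus\dots\oplus V_l$, $l\geq1$, be the primary decomposition
given by the minimal polynomial of $\theta$ over $F$, with $\theta$ nilpotent on $V_0$. Let
$\Lambda=\langle1+Fx,1+Fy\rangle$, and let $\Lambda_j$ be its image in $\GL(V_j)$. Then $\Lambda_0$
is a $p$-group.

For $j\geq1$, the ring $R_j=F[\theta|_{V_j}]$ is finite and local, and $\theta$ is a unit in it.
Let $E_j=F(\theta_j)$ be its residue field, where $\theta_j$ is the class of $\theta$. On $V_j$,
the operators $x$ and $\theta^{-1}y$ generate a system of matrix units. This identifies
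$\Lambda_j$ with a subgroup of $\SL_2(R_j)$, with
$$
x=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}0&0\\\theta&0\end{pmatrix}.
$$

\emph{Step 1: $\Lambda_j$ is perfect and maps onto $\SL_2(E_j)$.} The image of $\Lambda_j$ in
$\SL_2(E_j)$ is irreducible, is generated by $p$-elements, and has a $p$-subgroup of order
$|F|\geq4$. By Dickson's theorem it is conjugate to some $\SL_2(E)$. The traces $2+t\theta_j$ of
the elements $(1+tx)(1+y)$, $t\in F$, show that $E=E_j$.

The group $T=\{\mathrm{diag}(t,t^{-1})\mid t\in F^\times\}$ normalizes $\Lambda_j$. The quotient
$\Lambda_jT/\Lambda_j$ has order prime to $p$. It is also a $p$-group, because the kernel of
$\SL_2(R_j)\to\SL_2(E_j)$ is one. So $T\subset\Lambda_j$. Some $t\in F^\times$ has $t^2\neq1$, so the
generators of $\Lambda_j$ are commutators.

\emph{Step 2: $x$ vanishes on $V_j$ for $j\neq1$.} The maps $\Lambda\to\PSL_2(E_j)$ have distinct
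kernels. Otherwise two of the representations $\Lambda\to\SL_2(E_i)$ and $\Lambda\to\SL_2(E_j)$ would
differ by a conjugation, a field isomorphism $\tau$ and a sign character. The sign is trivial, as
$\Lambda$ is generated by $p$-elements. Taking traces gives $\tau(t\theta_i)=t\theta_j$ for all
$t\in F$. So $\theta_i$ and $\theta_j$ have the same minimal polynomial over $F$, and $i=j$.

By Hall's lemma, the kernel of $\Lambda\to\prod_{j\geq2}\PSL_2(E_j)$ maps onto $\PSL_2(E_1)$. The last
term of its derived series acts trivially on $V_j$ for $j\neq1$. Its image in $\Lambda_1$ is normal
with solvable quotient, so it is $\Lambda_1$. Thus $\Gamma$ contains $\Lambda_1$, extended by the
identity on the other summands. The component of $x$ on $V_1$ therefore lies in $\cN$, and it equals
$x$ by minimality.

\emph{Step 3: conclusion.} Write $R=R_1$, let $\fm$ be its maximal ideal, and identify $E=E_1$ with
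the coefficient field of $R$, which contains $F$. Let $I=\{r\in R\mid1+rx\in\Lambda_1\}$. Since $T$ has
order prime to $p$, the Frattini argument shows that $N_{\Lambda_1}(T)$ maps onto the normalizer of $T$
in $\SL_2(E)$, which is the group of monomial matrices. Every element of $\SL_2(R)$ normalizing $T$ is
monomial. So $\Lambda_1$ contains an antidiagonal matrix $w$. Taking $p'$-parts of diagonal elements,
we see that it also contains $\mathrm{diag}(t,t^{-1})$ for all $t\in E^\times$.

Hence $I$ is an $E$-subspace containing $1$. A non-zero $r\in I\cap\fm$ would give a non-zero element
$rx$ of $\cN$ of smaller rank. So $I\cap\fm=0$ and $I=E$. It now suffices to show that $\theta\in E$,
since then $1+F\theta x\subset\Gamma$.

Let $p=2$. We have $wyw^{-1}=u^2\theta x$ for some unit $u$, so $u^2\theta\in E$. As $u^2\in E+\fm^2$, we
get $R=F[\theta]\subset E+\fm^2$. Hence $\fm=0$.

Let $p$ be odd. Suppose that the kernel of $\Lambda_1\to\SL_2(E)$ is non-trivial. Being a normal
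$p$-subgroup, it contains an element $g\neq1$ commuting with $1+x$. Then $g=a+bx$ with $a^2=1$,
$a\in1+\fm$ and $b\in\fm$. So $a=1$ and $b\in I\cap\fm=0$, a contradiction. Thus
$\Lambda_1\simeq\SL_2(E)$. Take $c=-\theta_1^{-1}\in E$. The element $(1+cx)(1+y)(1+cx)$ of $\Lambda_1$
reduces to an antidiagonal matrix. So it normalizes $T$ and is itself antidiagonal. Its upper left entry
$1+c\theta$ vanishes, and $\theta\in E$.
\end{proof}

We recall some standard facts on classical Lie algebras. Let $\fs$ be the Lie algebra of $S$. In the
orthogonal case it consists of the $x$ with $\langle xv,v\rangle=0$ for all $v$, and it is identified with
$\Lambda^2V$ by $(u\wedge w)(v)=\langle w,v\rangle u-\langle u,v\rangle w$. Let $\End_F$ be the $F$-form of
$\End(V)$ consisting of the skew-hermitian matrices in the unitary case, and of the matrices over $F$
otherwise. It is stable under $(x,y)\mapsto xyx$. Writing out the condition $1+Fx\subset\Sigma$ shows that
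$\cN\subset\fs\cap\End_F$, and that $1+kx\subset S$ for $x\in\cN$. In the orthogonal case it also shows that
$xV$ is totally singular.

In the orthogonal case, a \emph{root element} is an element $u\wedge w$, where $u,w$ span a totally singular
plane. In the other cases it is an element of $\fs$ of rank one and square zero. Let $\fr$ be the span of the
root elements. It is spanned by those which lie in $\End_F$. It equals $\fs$, except in the orthogonal case
with $p=2$, where it is a hyperplane containing all the root spaces. Every $S$-submodule of $\fs$ either
consists of scalars or contains $\fr$.

Define an invariant symmetric bilinear form $\kappa$ on $\fs$ by $\kappa(x,u\wedge w)=\langle w,xu\rangle$ in
the orthogonal case, and by $\kappa(x,y)=\tr(xy)$ otherwise. It has the following properties.
\begin{itemize}
\item If $z$ is a root element and $x\in\fs$, then $zxz=\kappa(x,z)z$.
\item If $x$ is not scalar, then $\kappa(x,\fr)\neq0$. Indeed, $\fr^\perp$ is a submodule which does not contain
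$\fr$.
\item If $\kappa(x,y)\neq0$, then $xy$ is not nilpotent. In the orthogonal case this follows, in every
characteristic, from the Pfaffian identity $\det(1-txy)=(1-\kappa(x,y)t+\cdots)^2$.
\end{itemize}

\begin{lemma}\label{span}
Let $x\in\cN$ be non-zero. The conjugates $y$ of $x$ under $\Gamma G$ such that $\kappa(x,y)\neq0$ span a space
containing $\fr$.
\end{lemma}

\begin{proof}
We first check that $\Gamma G$ is $2$-dense. We may assume that $p\geq5$ and that $G$ is $1$-dense. Then the
span of $\cN$ is an $S$-submodule, so it is $\fs$. The groups $1+kz$, $z\in\cN$, thus generate a closed connected
subgroup of $S$ with Lie algebra $\fs$, which must be $S$. Let $f$ be a quadratic form vanishing on the
$\Gamma G$-conjugates of some $y$, and let $g=(1+t_1z_1)\cdots(1+t_lz_l)$ with $z_i\in\cN$. Then $f(gyg^{-1})$ has
degree at most $4$ in each $t_i$ and vanishes on $F^l$. As $|F|\geq5$, it is zero.

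Now let $f$ be a linear form vanishing on the conjugates in the statement. The product $\kappa(x,\cdot)f$ vanishes
on all $\Gamma G$-conjugates of $x$, hence on the $S$-orbit of $x$. This orbit is irreducible and its span contains
$\fr$. So one of the two factors vanishes on $\fr$, and it can only be $f$.
\end{proof}

\begin{lemma}\label{root}
The set $\cN$ contains a root element.
\end{lemma}

\begin{proof}
Let $x\in\cN$ be non-zero of minimal rank, and put $D=\cN\cap x\,\End(V)\,x$. The product of two elements of $D$ is
zero, so $D$ is an $F$-subspace of $\End_F$. By Lemma~\ref{key}, it contains $xyx$ whenever $y\in\cN$ and
$\kappa(x,y)\neq0$. By Lemma~\ref{span}, we get $x\fr x\subset kD$.

Choose a root element $z\in\End_F$ with $\kappa(x,z)\neq0$. Then $xzx\in kD\cap\End_F=D$, and $xzx\neq0$ because
$z(xzx)z=\kappa(x,z)^2z$. By minimality, the rank of $x$ is at most that of $z$. So $x$ is a root element.
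\end{proof}

We can now finish the proof. Let $x\in\cN$ be a root element. By Lemma~\ref{span}, there is a root element $y\in\cN$
with $\kappa(x,y)\neq0$. This scalar lies in $F$, since $xyx=\kappa(x,y)x$, so we may assume that it is $1$. Then
$xyx=x$, $yxy=y$, and
$$
V=V_1\oplus V_0\oplus V_{-1},\qquad V_1=xV,\quad V_0=\ker x\cap\ker y,\quad V_{-1}=yV .
$$
The group $\langle1+Fx,1+Fy\rangle\simeq\SL_2(F)$ contains, for $t\in F^\times$, the element $h(t)$ acting as $t^j$ on
$V_j$. We grade $\End(V)$ and $\fs=\bigoplus\fs_j$ accordingly.

Let $Y^+$ and $Y^-$ be the unipotent radicals of the opposite parabolic subgroups of $\Sigma$ which stabilize the flags
$xV\subset\ker x$ and $yV\subset\ker y$. For $u\in Y^+$, let $\bar u$ be its component of degree $1$. The map
$u\mapsto\bar u$ is a homomorphism $Y^+\to\fs_1\cap\End_F$. Its kernel is $1+Fx$, which is central in $Y^+$ and contained
in $\Gamma$. Conjugation by $h(t)$ multiplies $\bar u$ by $t$. So the image $M$ of $\Gamma\cap Y^+$ is an $F$-subspace.

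Let $z\in\cN$ be any root element with $\kappa(x,z)=1$. Its flag is opposite to that of $x$, and $Y^+$ is transitive on
such flags. A root element is determined by its flag up to a scalar, so $z=uyu^{-1}$ for some $u\in Y^+$. Hence
$$
uh(t)u^{-1}\in\langle1+Fx,1+Fz\rangle\subset\Gamma .
$$
The commutator $uh(t)u^{-1}h(t)^{-1}$ lies in $\Gamma\cap Y^+$, and its image is $(1-t)\bar u$. Taking $t\neq1$, we get
$\bar u\in M$. Now the component of degree $-1$ of $z$ is $[\bar u,y]$. By Lemma~\ref{span}, these elements $z$ span $\fr$,
which contains $\fs_{-1}$. Therefore $\fs_{-1}\subset[kM,y]$, and $\dim_FM\geq\dim\fs_{-1}=\dim\fs_1$.

It follows that $M=\fs_1\cap\End_F$, and so $Y^+\subset\Gamma$. Exchanging $x$ and $y$ gives $Y^-\subset\Gamma$. Two opposite
unipotent radicals generate the quasisimple group $\Sigma$, so $\Gamma=\Sigma$. \qed

\end{document}
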